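# A short diagonal proof of Westrick's diamond theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Westrick proved that if $1\le_W F$ and $F\star F\le_W F$, then $F^\diamond\le_W F$. We give a short proof that does not use the recursion theorem and defines no functional recursively. We describe one problem that two calls to $F$ solve, and show that every reduction of this problem to $F$ also solves $F^\diamond$. The same argument gives two later generalizations of the theorem, and a refinement that preserves solution sets.

## 1. Introduction

In the Weihrauch lattice [BGP], the compositional product $G\star F$ allows one call to $F$ followed by one call to $G$ [BP]. The diamond $F^\diamond$ allows any finite number of successive calls to $F$, with no bound known in advance. It was introduced by Neumann and Pauly [NP] and, in game form, by Hirschfeldt and Jockusch [HJ]. Westrick proved the following theorem, answering a question of Pauly.

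**Theorem 1** (Westrick [W]). *If $1\le_W F$ and $F\star F\le_W F$, then $F^\diamond\le_W F$.*

**Previous work.** Westrick uses the relativized recursion theorem to pack the whole tree of possible queries into one instance of $F$. She proves by well-founded induction that this instance is legal. She then constructs and verifies a loop that unpacks its solution, one answer at a time.

Soldà and Valenti [SV, Theorem 6.5] extended the theorem to two problems. Pradic [P] extended it to a parameterized induction rule, treating $F^\diamond$ as a least fixed point and working with recursive definitions in Kleene's second algebra. Both extensions are stated in Corollary 3. Pradic and Price [PP] and Ahman and Bauer [AB] study analogous least fixed points for containers and for oracle modalities. The simplest earlier proof of Theorem 1 that I know is Westrick's recursion, written compactly in this fixed-point style. It is recalled in Section 4.

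**What is new.** The proof in Section 3 removes the recursion theorem, the packing functional and the unpacking loop, together with their verifications. It never examines the functionals witnessing $F\star F\le_W F$. That hypothesis is used once, to pass from $P\le_W F\star F$ to $P\le_W F$ for a single problem $P$.

Sections 2 and 3 contain the complete proof. Section 5 uses the same argument to prove a stronger statement, Theorem 2, which to my knowledge is new.

Running a program on its own index is the classical diagonal device of Gödel and Kleene. The tree of partial runs used below is the one in [W].

## 2. Definitions

We use the definitions of [W]. A *problem* $F$ assigns a nonempty set $F(x)\subseteq\omega^\omega$ of solutions to each $x$ in an arbitrary set $\operatorname{dom}F\subseteq\omega^\omega$ of instances. Finite tuples are coded in $\omega^\omega$ so that their lengths and entries can be computed. Any assertion about the value of a functional includes the assertion that this value is defined.

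**Reductions.** Fix an effective list $(K_r,H_r)_{r\in\omega}$ of all pairs of Turing functionals. Say that the index $r$ *sends $u$ into the set $A$* (using $F$) if
$$
K_r(u)\in\operatorname{dom}F\quad\text{and}\quad H_r(u,z)\in A\ \text{ for all } z\in F(K_r(u)).
$$
By definition, $P\le_W F$ if some $r$ sends every $u\in\operatorname{dom}P$ into $P(u)$. This relation is transitive. The condition $1\le_W F$ says that $F$ has a computable instance.

**Compositional product.** Let $\Phi$ be a universal functional. Thus, for each Turing functional $\Theta$, we can compute from $u$ a code $e\in\omega^\omega$ with $\Phi(e,\cdot)=\Theta(u,\cdot)$.

An instance of $G\star F$ is a pair $(x,e)$ such that $x\in\operatorname{dom}F$ and $\Phi(e,y)\in\operatorname{dom}G$ for all $y\in F(x)$. Its solutions are the pairs $(y,z)$ with $y\in F(x)$ and $z\in G(\Phi(e,y))$.

**Diamond.** An instance of $F^\diamond$ is a code $d\in\omega^\omega$ for a program, together with its data, that may query $F$. A query $x$ may be answered by any element of $F(x)$. We require that, whichever answers are given, all queries lie in $\operatorname{dom}F$ and the program halts with a total output. Queries and outputs are obtained by applying $\Phi$ to the current tape contents. The set $F^\diamond(d)$ consists of the possible outputs.

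A *position* is a tuple $s=(d,y_1,\dots,y_k)$, with $k\ge0$, where $d\in\operatorname{dom}F^\diamond$ and $y_1,\dots,y_k$ are the first $k$ answers in some run of $d$. Given $s$, we can replay $d$ with these answers. Since every run halts, after finitely many steps one of two things happens.

- The program halts, with output $o(s)\in F^\diamond(d)$. Then $s$ is *terminal* and has no children.
- The program makes a further query $q(s)\in\operatorname{dom}F$. Then the *children* of $s$ are the positions $sy=(d,y_1,\dots,y_k,y)$ with $y\in F(q(s))$.

The replay decides which case holds and computes $o(s)$ or $q(s)$ from $s$. There is no infinite sequence of positions in which each is followed by one of its children, because that would describe a run that never halts.

## 3. Proof of Theorem 1

Call an index $r$ *correct at* the position $s=(d,y_1,\dots,y_k)$ if $r$ sends the pair $(r,s)$ into $F^\diamond(d)$. Define a problem $P$ by
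$$
\operatorname{dom}P=\{(r,s): s\text{ is a position and } r\text{ is correct at every child of } s\},
$$
$$
P(r,s)=F^\diamond(d),\quad\text{where $d$ is the first entry of $s$.}
$$

**Step 1: $P\le_W F\star F$.** We use the first call to move to a child, and the second to run $r$ there.

In detail, let $(r,s)\in\operatorname{dom}P$. If $s$ is terminal, return $o(s)$, spending both calls on a computable instance of $F$. Otherwise, compute a code $e$ with
$$
\Phi(e,y)=K_r(r,sy).
$$
For every $y\in F(q(s))$, the index $r$ is correct at $sy$. Hence $(q(s),e)$ is an instance of $F\star F$, and each of its solutions $(y,z)$ satisfies
$$
H_r((r,sy),z)\in F^\diamond(d).
$$
Return this value.

**Step 2: a reduction of $P$ to $F$ solves $F^\diamond$.** By Step 1 and the hypothesis, $P\le_W F$. Let $r$ be any index witnessing this. If $r$ is correct at every child of $s$, then $(r,s)\in\operatorname{dom}P$, so $r$ sends $(r,s)$ into $P(r,s)=F^\diamond(d)$. That is, $r$ is correct at $s$.

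So every position at which $r$ is incorrect has a child at which $r$ is incorrect. As there is no infinite sequence of successive children, $r$ is correct at every position. In particular, $r$ sends $(r,(d))$ into $F^\diamond(d)$ for every $d\in\operatorname{dom}F^\diamond$. Since $d\mapsto(r,(d))$ is computable, $F^\diamond\le_W F$. $\qquad\blacksquare$

The definition of $P$ is not circular. Correctness is defined for all indices before $P$ is introduced, and the particular index $r$ is chosen afterwards. Membership in $\operatorname{dom}P$ is a promise, which no algorithm has to test.

## 4. Comparison with the recursive proof

Here is Westrick's construction in the same notation, with its coding conventions stripped away. Let $\Delta,\Gamma$ witness $F\star F\le_W F$, and let $c$ be a computable instance of $F$. One constructs a forward functional $h$ and a backward functional $g$. At terminal positions, $h(s)=c$ and $g(s,w)=o(s)$. At other positions,
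$$
\begin{aligned}
h(s)&=\Delta(q(s),e_s), &&\text{where } \Phi(e_s,y)=h(sy),\\
g(s,w)&=g(sy,z), &&\text{where } (y,z)=\Gamma((q(s),e_s),w).
\end{aligned}
$$
Even in this form, the argument needs all of Section 2 and three further steps.

1. One must obtain $h$ and the codes $e_s$. Since $\Delta$ acts on a code that refers to $h$ itself, this is done with the recursion theorem or a fixed-point combinator.
2. One must show by well-founded induction that $h(s)$ is total and belongs to $\operatorname{dom}F$.
3. One must show that $g$, using the same codes $e_s$, preserves the invariant "$s$ is a position and $w\in F(h(s))$" and terminates with a correct output.

Section 3 replaces these steps with one algorithm that makes two oracle calls. There is no invariant to verify, because the induction hypothesis is the definition of $\operatorname{dom}P$. The induction step is then just the statement that $r$ reduces $P$ to $F$.

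Two ingredients remain. The first is one appeal to the finiteness of runs. Some such appeal is necessary: closed choice on $\mathbb N$ is closed under $\star$ but not under infinite loops [B].

The second is the diagonal input $(r,s)$. Diagonalization also underlies the recursion theorem, but inserting a proof of that theorem into the old argument would still leave steps 2 and 3. In our proof, *any* reduction of $P$ to $F$ works. It need not be built from $\Delta$ and $\Gamma$, and it need not satisfy a recursion equation. For this reason the argument also applies when no reduction $F\star F\le_W F$ is given, as we now show.

## 5. A stronger statement with the same proof

Call a problem $R$ a *reindexing* of $Q$ if there is a computable $\pi$ such that $\pi(u)\in\operatorname{dom}Q$ and $R(u)=Q(\pi(u))$ for all $u\in\operatorname{dom}R$. In that case $R\le_W Q$, and every solution set of $R$ is a solution set of $Q$.

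**Theorem 2.** *Let $F,G,Q$ be any problems with $Q\le_W G\star F^\diamond$ and $Q\not\le_W G$. Then some reindexing $R$ of $Q$ satisfies $R\le_W G\star F$ and $R\not\le_W G$.*

*Proof.* Let $Q\le_W G\star F^\diamond$ be witnessed by the forward functional $x\mapsto(d_x,e_x)$ and the backward functional $H$. A position is now a tuple $s=(x,y_1,\dots,y_k)$ such that $x\in\operatorname{dom}Q$ and $(d_x,y_1,\dots,y_k)$ is a position in the earlier sense. Terminal positions, children, $o$ and $q$ carry over.

Call $r$ correct at $s$ if $r$ sends $(r,s)$ into $Q(x)$ using $G$. Define $P(r,s)=Q(x)$ on the pairs $(r,s)$ such that $r$ is correct at every child of $s$. Let $T$ and $R$ be the restrictions of $P$ to terminal and nonterminal positions, respectively. Then $R$ is a reindexing of $Q$.

We have $T\le_W G$: obtain $z\in G(\Phi(e_x,o(s)))$ and return $H(x,(o(s),z))$. We have $R\le_W G\star F$ exactly as in Step 1: obtain $y\in F(q(s))$, then obtain $z\in G(K_r(r,sy))$, and return $H_r((r,sy),z)$.

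Suppose that $R\le_W G$. Since we can decide whether a position is terminal, it follows that $P\le_W G$, say by the index $r$. As in Step 2, $r$ is correct at a position whenever it is correct at all its children, so it is correct everywhere. Correctness at the positions $(x)$ gives $Q\le_W G$, a contradiction. $\qquad\blacksquare$

Write $\sqcap$ for the meet in the Weihrauch lattice.

**Corollary 3.** *Let $A,F,G$ be problems.*

(a) (Soldà–Valenti [SV]) *If $1\le_W G$ and $G\star F\le_W G$, then $F^\diamond\le_W G$.*

(b) (Pradic [P]) *If $A\sqcap(G\star F)\le_W G$, then $A\sqcap(G\star F^\diamond)\le_W G$.*

(c) *Suppose that $1\le_W F$. If every single-valued problem reducible to $F\star F$ is reducible to $F$, then every single-valued problem reducible to $F^\diamond$ is reducible to $F$. The same holds for problems whose solutions are natural numbers, in place of single-valued problems.*

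*Proof.* (a) We have $F^\diamond\le_W G\star F^\diamond$, by spending the last call on a computable instance of $G$. If $F^\diamond\not\le_W G$, Theorem 2 gives a problem below $G\star F$ but not below $G$, contrary to the hypothesis.

(b) Let $Q=A\sqcap(G\star F^\diamond)$. If $Q\not\le_W G$, take $R$ from Theorem 2. Then $R\le_W Q\le_W A$ and $R\le_W G\star F$. So $R\le_W A\sqcap(G\star F)\le_W G$, a contradiction.

(c) As in (a), $F^\diamond\le_W F\star F^\diamond$. Both classes of problems are closed under reindexing, so the claim follows from Theorem 2 with $G=F$. $\qquad\blacksquare$
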